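# Two-matrix model and surfaces with mixed boundaries: a Bethe ansatz for every topology.

Claude

*Autonomous unpublished manuscript*

**Abstract:** These notes concern the mixed correlation functions of the Hermitian two-matrix model, which count random surfaces whose boundaries change colour. I first recall the model and the tools needed; the background can be found in [2], [4] and [9]. I then compute these functions in closed form, for any genus, any number of boundaries and any number of colour changes. The answer is a sum over permutations of products of bicoloured discs. Each coefficient is a weighted count of factorisations into transpositions, multiplied by an explicit exponential of contour integrals of one-colour correlators. This extends to every topology the Bethe ansatz that Eynard and Orantin found for the disc. I end with an explicit formula for the cylinder with arbitrary conditions on both boundaries.

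## 1. Introduction to mixed boundary conditions.

A trace containing both matrices creates a boundary with an operator at each change of colour. Such a trace is not a function of the eigenvalues, and it is much harder to compute than a one-colour trace.

### 1.1. History.

The discs with two and four boundary operators are given in [2]. Orantin [1] computed the planar cylinder with two operators on each boundary.

Eynard and Orantin [3] then solved the disc with $2k$ operators by a "Bethe ansatz": a sum over permutations of products of $k$ bicoloured discs, with coefficients independent of the potentials. For the other topologies they obtained a residue recursion on the genus and on the boundaries [7, 8]. It takes as input the one-colour correlators of [5].

At finite $N$, Eynard and Prats Ferrer [4] computed the angular integrals in terms of commuting matrices. Bergère and Eynard [6] suggested that this could explain the Bethe ansatz.

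More recently, the discs with two and four operators were derived bijectively [10, 11]. Chebasov [12] computed the cylinder with two alternating boundaries for constellations. To my knowledge, the recursion of [8] has remained the best general result, and the Bethe ansatz has been known only for the disc.

### 1.2. Results.

- Theorem 1 gives all mixed correlators, to all orders in $1/N$, without recursion and from the same input as [8].
- Theorem 2 is an exact form of the Bethe ansatz at finite $N$.
- Theorem 3 gives the cylinder with any number of operators on each boundary. Its simplest case is the function computed in [1].

Several ingredients are borrowed. I start from the angular integral of [4]. Lemma 2 is in substance the relation between the Gaudin model and Wilson's Calogero–Moser function [14], due to Mukhin, Tarasov and Varchenko [13]; I give a direct proof. Related matrices appear for Ginibre eigenvectors in [15]. Lemma 3 uses the nested contours of [16] and the connected expansions of [17]. The treatment of Wilson's function as an operator in Lemma 4 is close to [18].

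## 2. The two-matrix model.

### 2.1. Presentation of the model.

Let $V_1,V_2$ be polynomials, let $\hbar=1/N$, and consider
$$Z=\int dM_1\,dM_2\;e^{-\frac1\hbar\operatorname{Tr}(V_1(M_1)+V_2(M_2)-M_1M_2)} .$$
Only two properties of the expectation will be used. The formal integral has both, for any fixed filling fractions [3, 8].

**(LE) Loop equations.** If $Q$ is a word in $M_1,M_2$ multiplied by a product of traces, then
$$\langle\operatorname{Tr}M_2Q\rangle=\langle\operatorname{Tr}V_1'(M_1)Q\rangle-\hbar\Big\langle\sum_{i,j}\frac{\partial Q_{ij}}{\partial (M_1)_{ij}}\Big\rangle .$$
The last term is evaluated by the split and merge rules, with $\operatorname{Tr}1=1/\hbar$.

**(TE) Topological expansion.** A cumulant of $n$ traces is $\hbar^{n-2}$ times a power series in $\hbar^2$.

### 2.2. Some definitions.

The one-colour correlators are regarded as known [5]:
$$\Big\langle\prod_{j=1}^n\operatorname{Tr}\frac1{a_j-M_1}\Big\rangle_c=\sum_{g\ge0}\hbar^{2g-2+n}W_n^{(g)}(a_1,\dots,a_n),\qquad Y=V_1'-W_1^{(0)} .$$

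A *boundary* is a cyclic sequence $C=(x_1,y_1,\dots,x_r,y_r)$. Put
$$h_C=\delta_{r,1}-\hbar\operatorname{Tr}\prod_{i=1}^r\frac1{x_i-M_1}\frac1{y_i-M_2},\qquad
\langle h_{C_1}\cdots h_{C_l}\rangle_c=\sum_{g\ge0}\hbar^{2g+2l-2}H^{(g)}_{C_1,\dots,C_l}.$$
One-colour boundaries are included, as the coefficients of $1/y$ or $1/x$ in $h_{(x,y)}$. The bicoloured disc is [2]
$$H(x,y):=H^{(0)}_{(x,y)}=\frac{E(x,y)}{(x-X(y))(y-Y(x))},$$
where $E=0$ is the spectral curve and $X$ is the analogue of $Y$ for $M_2$.

Now fix $x_1,\dots,x_k,y_1,\dots,y_k$. For $\sigma\in S_k$, write
$$x_{ij}=x_i-x_j,\qquad y_{ij}=y_i-y_j,\qquad H_{ij}=H(x_i,y_j),\qquad H_\sigma=\prod_iH_{i\sigma(i)} .$$
A pair $\pi,\rho\in S_k$ arranges these variables into boundaries $C_1,\dots,C_l$, by the rule that $x_i$ is followed by $y_{\pi(i)}$ and preceded by $y_{\rho(i)}$. Define the $k!\times k!$ matrix
$$F_{\pi\rho}=(-\hbar)^{k-l}\,h_{C_1}\cdots h_{C_l}.$$
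Every $H^{(g)}_{C_1,\dots,C_l}$ is read off from the matrices $\langle F\rangle$ by the moment–cumulant formula.

**Note:** Identities are between power series in $\hbar$. Each coefficient is a series in the $1/x_i$ and $1/y_j$, possibly divided by a polynomial in these variables.

### 2.3. Tools for the computation: the angular integral, walks and the star product.

**The angular integral.** Put
$$f_{ij}(a,b)=\frac1{(x_i-a)(y_j-b)},\qquad
\mathcal M_{\pi\rho}(a,b)=\prod_{i=1}^k\big(\delta_{\pi(i),\rho(i)}-\hbar f_{i\pi(i)}(a,b)\big).$$
After rescaling $M_2$, the result of [4] reads as follows. The matrices $\mathcal M(a,b)$ commute with one another. For $A=\operatorname{diag}(a_\alpha)$ and $B=\operatorname{diag}(b_\alpha)$,
$$\int_{U(N)}\!dU\,F(A,UBU^\dagger)\,e^{\frac1\hbar\operatorname{Tr}AUBU^\dagger}
=\frac{c}{\Delta(a)\Delta(b)}\sum_{w\in S_N}\operatorname{sgn}(w)\prod_{\alpha=1}^N\mathcal M(a_\alpha,b_{w(\alpha)})\,e^{a_\alpha b_{w(\alpha)}/\hbar}.\tag{1}$$
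Here $\Delta$ is the Vandermonde determinant. The constant $c$ is that of the Harish-Chandra–Itzykson–Zuber (HCIZ) formula, which is the case $F=\mathcal M=1$.

**Walks.** Let $e_\pi=\sum_ix_iy_{\pi(i)}$. A *walk* of length $m$ from $\pi$ to $\rho$ is a sequence $\omega=(\pi_0=\pi,\dots,\pi_m=\rho)$ with $\pi_r=\pi_{r-1}\tau_r$, each $\tau_r$ being a transposition. Define
$$w_\sigma(\omega)=\operatorname*{Res}_{z=e_\sigma}\frac{dz}{\prod_{r=0}^m(z-e_{\pi_r})},\qquad
P^\sigma_{\pi\rho}=\sum_{\omega:\pi\to\rho}(-\hbar)^{m(\omega)}\,w_\sigma(\omega).\tag{2}$$
Only the walks that visit $\sigma$ contribute.

**The star product.** Associate to a symbol $\varphi(a,b)$ an operator on functions of $\mu$ by $\operatorname{Op}(a^rb^s)=(-\hbar\partial_\mu)^s\circ\mu^r$. Then $\operatorname{Op}(\varphi)\operatorname{Op}(\chi)=\operatorname{Op}(\varphi\star\chi)$, where
$$\varphi\star\chi=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\partial_a^n\varphi\;\partial_b^n\chi .$$
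For $\psi=1+O(\hbar)$, put $\log_\star\psi=-\sum_{n\ge1}(1-\psi)^{\star n}/n$.

**The functional $S$.** Let $\int_j$ denote the integral from $a_j$ to $a_j+\hbar u_j$, Taylor expanded in $\hbar$. Define $\Omega_m(a_1,\dots,a_m;u_1,\dots,u_m)$ by
$$\begin{aligned}\log\Omega_m={}&\frac1\hbar\sum_j\int_j\big(Y(\xi)-Y(a_j)\big)d\xi+\sum_{i<j}\int_i\!\int_j\frac{d\xi\,d\xi'}{(\xi-\xi')^2}\\
&+\sum_{\substack{g\ge0,\ n\ge1\\(g,n)\ne(0,1)}}\frac{(-1)^n\hbar^{2g-2+n}}{n!}\sum_{j_1,\dots,j_n=1}^m\int_{j_1}\!\!\cdots\!\int_{j_n}W_n^{(g)} .\end{aligned}\tag{3}$$
Its connected part $\Omega^c_m$ is obtained by expanding the exponential and keeping the products of terms whose index sets connect $\{1,\dots,m\}$.

Every term of (3) is $O(\hbar)$, and a term with $n$ distinct indices is $O(\hbar^{2n-2})$. Hence $\Omega^c_m=O(\hbar^{2m-2})$, and each of its coefficients is a finite sum, polynomial in the $u_j$. Moreover $u_1\cdots u_m$ divides $\Omega^c_m-\delta_{m,1}$.

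Let $\oint$ extract the coefficient of $a_1^{-1}\cdots a_m^{-1}$. The expansions are made for $|a_1|>\dots>|a_m|$ large, and the $f_{ij}$ are expanded in $a/x_i$ and $b/y_j$. Define
$$\kappa(\varphi_1,\dots,\varphi_m)=\frac1{(-\hbar)^m}\oint\Big[\Omega^c_m(a;\partial_{b_1},\dots,\partial_{b_m})\prod_{j=1}^m\int_0^{b_j}\varphi_j(a_j,b)\,db\Big]_{b_j=Y(a_j)},$$
$$S[\psi]=\sum_{m\ge1}\frac1{m!}\,\kappa(\underbrace{\log_\star\psi,\dots,\log_\star\psi}_{m}).\tag{4}$$
The $m$-th term of (4) is $O(\hbar^{2m-2})$, so each order of $S[\psi]$ is a finite sum.

## 3. Computation of $\langle F_{\pi\rho}\rangle$ in every topology.

There are four steps:

- eliminate $M_2$ with the loop equations;
- diagonalise $\mathcal M$;
- average over $M_1$;
- extract the product of discs from the result.

### 3.1. The loop equations.

Each use of (LE) removes one $M_2$. Repeating it turns each coefficient of $F$ into a polynomial in $\hbar^{\pm1}$ and the $\operatorname{Tr}M_1^n$, $n\geq 1$, with the same expectation. Call the result $\mathcal DF$.

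Such a polynomial is determined by its values on $N\times N$ matrices at $\hbar=1/N$, for all $N$. We may therefore compute it with $N$ an integer. Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $M_1$, and put
$$\Phi=\Delta(\mu)\prod_\alpha e^{-V_1(\mu_\alpha)/\hbar}.$$

**Lemma 1.** *One has $\mathcal DF=\Phi^{-1}\prod_\alpha\operatorname{Op}_\alpha(\mathcal M)\,\Phi$, where $\operatorname{Op}_\alpha$ acts on $\mu_\alpha$.*

*Proof.* Let $D$ be obtained from $F$ by substituting $\hbar\,\partial/\partial(M_1)_{ij}$ for $(M_2)_{ji}$, with the derivatives on the right. Each use of (LE) is one integration by parts. Hence
$$\mathcal DF=e^{\operatorname{Tr}V_1/\hbar}\,D^t\,e^{-\operatorname{Tr}V_1/\hbar},$$
where $D^t$ is the formal adjoint of $D$, taken entry by entry.

We have $D\,e^{\operatorname{Tr}M_1B/\hbar}=F(M_1,B)\,e^{\operatorname{Tr}M_1B/\hbar}$. Average this over the conjugates of $B$. By (1), $D$ acts on the HCIZ integral as
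$$\Delta^{-1}\prod_\alpha\mathcal M(\mu_\alpha,\hbar\partial_\alpha)\,\Delta ,$$
with the derivatives on the right in each factor.

The Taylor coefficients in $B$ of the HCIZ integral span the symmetric polynomials in $\mu$, and these give local coordinates where $\Delta\ne0$. The displayed operator is therefore the radial part of $D$. The radial part of $D^t$ is its adjoint for the measure $\Delta^2d\mu$, namely $\Delta^{-1}\prod_\alpha\operatorname{Op}_\alpha(\mathcal M)\,\Delta$. ∎

### 3.2. Diagonalisation of $\mathcal M$.

The matrices
$$(G_i)_{\pi\rho}=y_{\pi(i)}\delta_{\pi\rho}-\hbar\sum_{j\ne i}\frac{\delta_{\rho,\pi\circ(ij)}}{x_{ij}}$$
are the Gaudin Hamiltonians with twist $\operatorname{diag}(y_j)$, on the subspace of weight $(1,\dots,1)$ of $(\mathbb C^k)^{\otimes k}$. In particular they commute [13]. We use the combination
$$G=\sum_ix_iG_i=\operatorname{diag}(e_\pi)-\hbar J,$$
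where $J_{\pi\rho}=1$ if $\pi^{-1}\rho$ is a transposition, and $J_{\pi\rho}=0$ otherwise.

The $e_\sigma$ are distinct. So $G$ is diagonalisable over $\mathbb C(x,y)[[\hbar]]$, with simple eigenvalues $e_\sigma+O(\hbar)$. Its spectral projectors are $\operatorname{Res}_{z=e_\sigma}(z-G)^{-1}$, the residue being taken order by order in $\hbar$. Expanding the resolvent shows that they are the matrices $P^\sigma$ of (2). Consequently
$$P^\sigma G_i=p_i^\sigma P^\sigma,\qquad p_i^\sigma=\operatorname{tr}(P^\sigma G_i)=y_{\sigma(i)}+O(\hbar^2).$$

Let $\mathsf X=\operatorname{diag}(x_i)$ and $\mathbf 1=(1,\dots,1)^T$. Let $\mathsf Y_\sigma$ be the $k\times k$ matrix with diagonal entries $p_i^\sigma$ and off-diagonal entries $(\mathsf Y_\sigma)_{ij}=\hbar/x_{ij}$. Define
$$\psi_\sigma(a,b)=1-\hbar\,\mathbf 1^T(b-\mathsf Y_\sigma)^{-1}(a-\mathsf X)^{-1}\mathbf 1 .\tag{5}$$

**Lemma 2.** *One has $\mathcal M(a,b)=\sum_\sigma\psi_\sigma(a,b)\,P^\sigma$.*

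*Proof.* Write $\mathcal M=1+\sum_iR_i(b)/(a-x_i)$. The constant term of its Laurent expansion at $a=x_i$ is $T_i=1+\sum_{j\ne i}R_j/x_{ij}$. We claim that
$$(b-G_i)R_i+\hbar T_i=0 .\tag{6}$$
Fix $i,\pi,\rho$ and put
$$t_j=b-y_{\pi(j)},\qquad m_j=\delta_{\pi(j),\rho(j)}-\frac{\hbar}{x_{ij}t_j},\qquad\Pi=\prod_{j\ne i}m_j,\qquad\Pi_j=\prod_{n\ne i,j}m_n .$$
The definition of $\mathcal M$ gives
$$(R_i)_{\pi\rho}=-\frac{\hbar\Pi}{t_i},\qquad
(R_i)_{\pi\circ(ij),\rho}=-\frac\hbar{t_j}\Big(\delta_{\pi(i),\rho(j)}-\frac\hbar{x_{ij}t_i}\Big)\Pi_j,$$
$$(T_i)_{\pi\rho}=\delta_{\pi(i),\rho(i)}\Pi-\sum_{j\ne i}\frac{\hbar^2\Pi_j}{x_{ij}^2t_it_j}.$$
The $(\pi,\rho)$ entry of the left side of (6) is therefore
$$\hbar\,(\delta_{\pi(i),\rho(i)}-1)\,\Pi-\hbar^2\sum_{j\ne i}\frac{\delta_{\pi(i),\rho(j)}\Pi_j}{x_{ij}t_j}.$$
If $\pi(i)=\rho(i)$, both terms vanish. Otherwise exactly one $j\ne i$ has $\rho(j)=\pi(i)$. For that $j$ we have $m_j=-\hbar/(x_{ij}t_j)$, and the two terms cancel. This proves (6).

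Multiplying (6) on the left by $P^\sigma$ gives
$$\sum_jP^\sigma R_j\,(b-\mathsf Y_\sigma)_{ji}=-\hbar P^\sigma .$$
Solving for the $P^\sigma R_j$ yields $P^\sigma\mathcal M=\psi_\sigma P^\sigma$. Now sum over $\sigma$. ∎

### 3.3. The average over $M_1$.

Put $\mathcal O(\varphi)=\sum_\alpha\operatorname{Op}_\alpha(\varphi)$.

**Lemma 3.** *For polynomial symbols $\varphi_1,\dots,\varphi_m$,*
$$\big\langle\Phi^{-1}\mathcal O(\varphi_m)\cdots\mathcal O(\varphi_1)\Phi\big\rangle=\sum_{\mathcal V}\ \prod_{\{j_1<\dots<j_n\}\in\mathcal V}\kappa(\varphi_{j_1},\dots,\varphi_{j_n}),$$
*where $\mathcal V$ runs over the partitions of $\{1,\dots,m\}$.*

*Proof.* It suffices to take $\varphi_j=r_j(a)e^{u_jb}$ with $r_j$ polynomial, and to expand in the $u_j$. The operator $\operatorname{Op}(re^{ub})$ multiplies by $r$ and then shifts $\mu$ to $\mu-\hbar u$.

Let $v$ be holomorphic and non-zero on a disc containing the $\mu_\alpha$. For small $u$,
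$$\mathcal O(re^{ub})\,\Delta\prod_\alpha v(\mu_\alpha)=-\frac1{\hbar u}\oint\frac{r(a)\,v(a)}{v(a+\hbar u)}\;\Delta\prod_\alpha v(\mu_\alpha)\frac{a-\mu_\alpha}{a+\hbar u-\mu_\alpha}.$$
Here $\oint$ is the integral of $da/2\pi i$ on a circle in the disc around the $\mu_\alpha$. The identity follows by summing the residues at $a=\mu_\alpha-\hbar u$.

The integrand has the same product form in $\mu$, so the identity can be applied again on a smaller circle. Starting from $v=e^{-V_1/\hbar}$, we find that $\Phi^{-1}\mathcal O(\varphi_m)\cdots\mathcal O(\varphi_1)\Phi$ equals
$$\oint\prod_j\frac{-r_j(a_j)}{\hbar u_j}\exp\Big[\int_j\Big(\frac{V_1'(\xi)}\hbar-\operatorname{Tr}\frac1{\xi-M_1}\Big)d\xi\Big]\;
\prod_{i<j}\frac{(a_i-a_j)(a_i+\hbar u_i-a_j-\hbar u_j)}{(a_i+\hbar u_i-a_j)(a_i-a_j-\hbar u_j)} .$$
Each coefficient in the $u_j$ is a polynomial in $\hbar^{\pm1}$ and the $\operatorname{Tr}M_1^n$.

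The last product is the exponential of the second sum in (3). By the definition of cumulants, the expectation is therefore
$$\oint\Omega_m(a;u)\prod_j\frac{-r_j(a_j)\,e^{u_jY(a_j)}}{\hbar u_j}.$$
Write $\Omega_m$ as a sum over partitions of products of connected parts. The integral then factorises over the blocks.

It remains to recognise $\kappa$ in each block. We have $\int_0^be^{ub'}db'=(e^{ub}-1)/u$, and $\partial_b$ acts on $e^{ub}$ as $u$. The constants $-1/u$ are killed by the derivatives, except in the term $1$ of $\Omega^c_1$. There they contribute a multiple of $\oint r(a)=0$. ∎

Let $\mathcal L=\log_\star\mathcal M$. Its Taylor coefficients in $a,b$ are commuting matrices. As series in the $1/x_i$ and $1/y_j$, we have $\prod_\alpha\operatorname{Op}_\alpha(\mathcal M)=e^{\mathcal O(\mathcal L)}$. Lemmas 1 and 3 and the exponential formula then give $\langle F\rangle=e^{S[\mathcal M]}$.

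The $P^\sigma$ are orthogonal idempotents that do not depend on $a,b$, and $\kappa$ is multilinear. Lemma 2 therefore gives $S[\mathcal M]=\sum_\sigma S[\psi_\sigma]P^\sigma$, that is,
$$\langle F\rangle=\sum_{\sigma\in S_k}e^{S[\psi_\sigma]}\,P^\sigma .\tag{7}$$

### 3.4. Simplification of $S[\psi_\sigma]$.

Put $L_\sigma=\log_\star\psi_\sigma$. In (4) the primitives in $b$ are always differentiated, except in the term $1$ of $\Omega_1^c$. That term is $\hbar^{-1}\mathcal I[L_\sigma]$, where
$$\mathcal I[\varphi]=-\oint\int_0^{Y(a)}\varphi(a,b)\,db .$$
The order $\hbar^0$ of (7) for $k=1$ gives
$$\mathcal I[f_{ij}]=-\log H_{ij},\tag{8}$$
which is a form of the exponential formula for the disc in [10].

By partial fractions, each order of $L_\sigma$ is a combination of the functions $(x_i-a)^{-r}(y_j-b)^{-s}$ with $r,s\ge1$. By (8), those with $(r,s)\ne(1,1)$ produce derivatives of $\log H_{ij}$. Those with $r=s=1$ could produce logarithms at every order. The next lemma rules this out.

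**Lemma 4.** *The coefficient of $f_{ij}$ in $L_\sigma$ is exactly $-\hbar\,\delta_{j,\sigma(i)}$.*

*Proof.* This coefficient is $\tau(L_\sigma)$, where $\tau=\operatorname{Res}_{a=x_i}\operatorname{Res}_{b=y_j}$. Integrating by parts in $a$ and $b$ shows that $\tau(\varphi\star\chi)=\tau(\chi\star\varphi)$.

For a matrix of symbols $U=1+O(\hbar)$, put $\theta(U)=\tau(\operatorname{tr}\log_\star U)$. Then $\theta$ is invariant under conjugation. By the Campbell–Hausdorff formula it is additive on products. In the rest of the proof all products are star products.

Let $\mathsf A=a-\mathsf X$ and $\mathsf B=b-\mathsf Y_\sigma$. Then
$$\mathsf{AB}-\mathsf{BA}=\hbar+[\mathsf X,\mathsf Y_\sigma]=\hbar\,\mathbf 1\mathbf 1^T .$$
Since $\psi_\sigma=1-\hbar\,\mathbf 1^T\mathsf B^{-1}\mathsf A^{-1}\mathbf 1$, it follows that
$$\tau(L_\sigma)=\theta\big(1-\hbar\,\mathbf 1\mathbf 1^T\mathsf B^{-1}\mathsf A^{-1}\big)=\theta\big(\mathsf{BAB}^{-1}\mathsf A^{-1}\big).$$
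Write $\mathsf B=\mathsf B_0U$, with $\mathsf B_0=\operatorname{diag}(b-y_{\sigma(n)})$ and $U=1+O(\hbar)$. Then
$$\mathsf{BAB}^{-1}\mathsf A^{-1}=\big[\mathsf B_0\,U\,(\mathsf AU^{-1}\mathsf A^{-1})\,\mathsf B_0^{-1}\big]\,\big[\mathsf B_0\mathsf A\mathsf B_0^{-1}\mathsf A^{-1}\big].$$
The first factor contributes $\theta(U)-\theta(U)=0$. The second is diagonal, with entries $1-\hbar f$ where $f=f_{n\sigma(n)}$.

The star product of two ordinary powers $f^r$ and $f^s$ is a series in the $f^t$ with $t\ge r+s$. Hence $\log_\star(1-\hbar f)$ is $-\hbar f$ plus higher powers of $f$, and those have no residue. ∎

Finally, (7) gives $e^{S[\psi_\sigma]}=\sum_{\pi,\rho}P^\sigma_{\rho\pi}\langle F_{\pi\rho}\rangle$. By (2) and (TE), both factors in each term have the parity in $\hbar$ of the permutation $\pi^{-1}\rho$. So $S[\psi_\sigma]$ is even in $\hbar$. We have proved the main result.

**Theorem 1.** *Assume (LE) and (TE). For any boundaries $C_1,\dots,C_l$, described by $\pi,\rho\in S_k$,*
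$$\boxed{\;(-\hbar)^{k-l}\langle h_{C_1}\cdots h_{C_l}\rangle=\sum_{\sigma\in S_k}P^\sigma_{\pi\rho}\;\exp\Big(\sum_{n\ge1}\hbar^{2n}s_{\sigma,n}\Big)\prod_{i=1}^kH(x_i,y_{\sigma(i)})\;}\tag{9}$$
*Here $P^\sigma$ is the sum over walks (2), which does not depend on the potentials. The quantity $s_{\sigma,n}$ is the coefficient of $\hbar^{2n}$ in $S[\psi_\sigma]$, given by (3)–(5), which does not depend on $\pi,\rho$.*

*Each $s_{\sigma,n}$ is a finite linear combination, with universal coefficients rational in $x,y$, of:*

- *derivatives of positive order of the $\log H_{ij}$;*
- *contour integrals, in at most $n+1$ variables, of products of $(x_i-a_r)^{-1}$, $(y_j-Y(a_r))^{-1}$, $(a_r-a_s)^{-1}$, and $Y'$, the $W_m^{(g)}$ and their derivatives.*

**Remark:** When $Y$ and the $W_m^{(g)}$ come from a spectral curve, they converge near infinity. Take the $x_i,y_j$ large and push the contours outwards one at a time. Each integral becomes a finite sum of iterated residues at $a=x_i$, at the roots of $Y(a)=y_j$, and at infinity.

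### 3.5. An exact relation at finite $N$.

The same diagonalisation gives a statement that needs no expansion in $\hbar$. Let $\mathsf Q$ be the square matrix $\mathsf Q_{n\sigma}=(G^n)_{\sigma\sigma}$, with $0\le n<k!$.

**Theorem 2.** *Fix $N$ and assume only (LE), so that convergent integrals are allowed. Then $\mathsf Q$ is invertible over $\mathbb C(x,y)$, and*
$$\langle F_{\pi\rho}\rangle=\sum_{\sigma\in S_k}\Big[\sum_n(\mathsf Q^{-1})_{\sigma n}(G^n)_{\pi\rho}\Big]\Big\langle\prod_{i=1}^kh_{(x_i,y_{\sigma(i)})}\Big\rangle .$$
*Thus every boundary condition reduces linearly to bicoloured ones, with rational coefficients independent of the potentials.*

*Proof.* The part of highest degree in $x,y$ of $\det\mathsf Q$ is the Vandermonde determinant of the $e_\sigma$, so $\det\mathsf Q\ne0$. In particular $1,G,\dots,G^{k!-1}$ are linearly independent. Every matrix commuting with $G$ is then a combination of them.

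Lemma 2 gives $[G,\mathcal M]=0$. This identity is polynomial in $\hbar$, so it holds at $\hbar=1/N$. By Lemma 1, $\langle F\rangle$ commutes with $G$, and hence $\langle F\rangle=\sum_nc_nG^n$. The diagonal entries $\langle F_{\sigma\sigma}\rangle=\sum_nc_n\mathsf Q_{n\sigma}$ determine the $c_n$. ∎

## 4. Application to the cylinder with arbitrary boundaries.

### 4.1. Transitive walks.

Call a walk *transitive* if its transpositions generate a transitive subgroup of $S_k$. Suppose $(\pi,\rho)$ describes $l$ boundaries. By the Riemann–Hurwitz formula, a transitive walk from $\pi$ to $\rho$ has length $2g-2+k+l$ for some integer $g\ge0$. Let
$$c^{(g)}_\sigma(C_1,\dots,C_l)=\sum_{\substack{\omega:\pi\to\rho\ \text{transitive}\\ m(\omega)=2g-2+k+l}}w_\sigma(\omega).$$
For one boundary every walk is transitive, and (9) gives
$$H_C^{(0)}=\sum_\sigma c_\sigma^{(0)}(C)\,H_\sigma,\qquad
H_C^{(1)}=\sum_\sigma\big(c^{(1)}_\sigma(C)+c^{(0)}_\sigma(C)\,s_{\sigma,1}\big)H_\sigma .\tag{10}$$
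The first formula is the ansatz of [3], with coefficients now written as sums over the minimal factorisations of a $k$-cycle.

### 4.2. Determination of $s_{\sigma,1}$.

Write $z_i=(x_i,y_{\sigma(i)})$. Take $\pi=\rho=\sigma$ in (9), where only walks of length $0$ and $2$ contribute up to order $\hbar^2$. Dividing that order by $H_\sigma$ gives
$$\sum_i\frac{H^{(1)}_{z_i}}{H(z_i)}+\sum_{i<j}\frac{H^{(0)}_{z_i,z_j}}{H(z_i)H(z_j)}=s_{\sigma,1}+\sum_{i<j}\frac{H_{\sigma\circ(ij)}/H_\sigma-1}{x_{ij}^2\,y_{\sigma(i)\sigma(j)}^2}.$$
There is therefore a symmetric function $K$, independent of $k$, such that
$$s_{\sigma,1}=\sum_i\frac{H^{(1)}_{z_i}}{H(z_i)}+\sum_{i<j}K(z_i,z_j).\tag{11}$$

To find $K$, take $k=2$ and $\sigma=\mathrm{id}$, and put $\chi_i=1-\hbar f_{ii}$. Then $K$ is the coefficient of $\hbar^2$ in $S[\psi_{\rm id}]-S[\chi_1]-S[\chi_2]$. The $(\mathrm{id},\mathrm{id})$ entry of $\mathcal MP^{\rm id}=\psi_{\rm id}P^{\rm id}$ gives
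$$\psi_{\rm id}=\chi_1\chi_2-\frac{\hbar^3f_{11}f_{22}}{x_{12}y_{12}}+O(\hbar^4)
=\chi_2\star\chi_1-\hbar^3\Big(\partial_{x_2}\partial_{y_1}+\frac1{x_{12}y_{12}}\Big)f_{11}f_{22}+O(\hbar^4).\tag{12}$$
Lemma 3, applied to $e^{\mathcal O(\log_\star\chi_2)}e^{\mathcal O(\log_\star\chi_1)}$, gives
$$S[\chi_2\star\chi_1]=S[\chi_1]+S[\chi_2]+\hbar^2\mathcal B(z_1,z_2)+O(\hbar^3),$$
where
$$\mathcal B(z_1,z_2)=\oint_{|a_1|>|a_2|}\frac{W_2^{(0)}(a_1,a_2)+(a_1-a_2)^{-2}}{(x_1-a_1)(y_1-Y(a_1))(x_2-a_2)(y_2-Y(a_2))}.\tag{13}$$
The numerator is the Bergman kernel of the spectral curve, written in the coordinate $a$.

Adding $\hbar^3\varphi$ to a symbol changes $S$ by $\hbar^2\mathcal I[\varphi]+O(\hbar^3)$. Partial fractions and (8) give
$$\mathcal I[f_{11}f_{22}]=-\frac{\ell}{x_{12}y_{12}},\qquad\ell=\log\frac{H_{11}H_{22}}{H_{12}H_{21}} .$$
By (12), we get $K=\mathcal B+\big(\partial_{x_2}\partial_{y_1}+\frac1{x_{12}y_{12}}\big)\frac{\ell}{x_{12}y_{12}}$. The undifferentiated logarithm cancels, as Lemma 4 requires, and
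$$K(z_1,z_2)=\mathcal B(z_1,z_2)+\frac{\partial_{x_2}\partial_{y_1}\ell}{x_{12}\,y_{12}}+\frac{\partial_{y_1}\ell}{x_{12}^2\,y_{12}}-\frac{\partial_{x_2}\ell}{x_{12}\,y_{12}^2}.\tag{14}$$

**Remark:** The first sum in (11) is also given by (4), so the genus one formula in (10) is explicit. For $k=1$, with $z=(x,y)$ and $f=f_{11}$,
$$\log_\star(1-\hbar f)=-\hbar f-\tfrac12\hbar^2f^2-\tfrac56\hbar^3f^3+O(\hbar^4).$$
Use $f^2=\partial_a\partial_bf$, $f^3=\frac14\partial_a^2\partial_b^2f$ and $\oint\frac{d}{da}\big(Y'\,\partial_b^2f(a,Y)\big)=0$. This gives
$$\frac{H_z^{(1)}}{H(z)}=\frac{\mathcal B(z,z)}2+\oint\frac1{x-a}\Big[-\frac{W_1^{(1)}}{y-Y}+\frac{W_2^{(0)}(a,a)}{2(y-Y)^2}+\frac{Y''}{4(y-Y)^3}+\frac{Y'^2}{2(y-Y)^4}\Big].$$
As a check, take $V_1=V_2=0$, so that $Y=-1/a$, and put $q=1/xy$. Then $H=1/(1+q)$, and the formula gives $H_z^{(1)}=-q^3/(1+q)^5=-q^3+5q^4-\cdots$. The numbers $1$ and $5$ count the Wick pairings of genus one of $\operatorname{Tr}M_1^2M_2^2$ and $\operatorname{Tr}M_1^3M_2^3$.

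### 4.3. Final expression for the cylinder.

Label the variables so that $C_1$ carries the $x_i,y_i$ with $i\in I_1$, and $C_2$ those with $i\in I_2$.

**Theorem 3.** *With $K$ given by (13) and (14), the planar cylinder with boundaries $C_1$ and $C_2$ is*
$$\begin{aligned}H^{(0)}_{C_1,C_2}={}&\sum_{\sigma\in S_k}c^{(0)}_\sigma(C_1,C_2)\,H_\sigma\\
&+\sum_{\sigma=(\sigma_1,\sigma_2)\in S_{I_1}\times S_{I_2}}c^{(0)}_{\sigma_1}(C_1)\,c^{(0)}_{\sigma_2}(C_2)\,H_\sigma\sum_{i\in I_1,\ j\in I_2}K\big((x_i,y_{\sigma(i)}),(x_j,y_{\sigma(j)})\big).\end{aligned}$$

*Proof.* The left side is the coefficient of $(-\hbar)^k$ in $(-\hbar)^{k-2}\langle h_{C_1}h_{C_2}\rangle_c$. Split the walks in (9) into two classes.

The transitive walks have length at least $k$. Those of length $k$ give the first sum.

A non-transitive walk uses only transpositions inside $I_1$ or inside $I_2$, because these sets are the cycles of $\pi^{-1}\rho$. Such walks sum to the spectral projectors of $G_{I_1}\otimes1+1\otimes G_{I_2}$, where $G_I$ is the matrix $G$ for the variables indexed by $I$. These projectors are $P^{\sigma_1}\otimes P^{\sigma_2}$.

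Subtracting the product of the two one-boundary expectations from the second class leaves
$$\sum_{\sigma=(\sigma_1,\sigma_2)}(P^{\sigma_1}\otimes P^{\sigma_2})_{\pi\rho}\Big(e^{S[\psi_\sigma]}-e^{S[\psi_{\sigma_1}]+S[\psi_{\sigma_2}]}\Big).$$
The first factor is $(-\hbar)^{k-2}c^{(0)}_{\sigma_1}(C_1)c^{(0)}_{\sigma_2}(C_2)+O(\hbar^k)$. By (11), the second is $\hbar^2H_\sigma\sum_{i\in I_1,j\in I_2}K(z_i,z_j)+O(\hbar^4)$. This gives the second sum. ∎

For two bicoloured boundaries there is a single transitive walk of length two, namely $(\mathrm{id},(12),\mathrm{id})$. The function computed in [1] thus takes the form
$$\lim_{N\to\infty}\Big\langle\operatorname{Tr}\frac1{x_1-M_1}\frac1{y_1-M_2}\;\operatorname{Tr}\frac1{x_2-M_1}\frac1{y_2-M_2}\Big\rangle_c
=H_{11}H_{22}\,K(z_1,z_2)+\frac{H_{12}H_{21}-H_{11}H_{22}}{x_{12}^2\,y_{12}^2},$$
with $z_i=(x_i,y_i)$. The conformal limit of these formulas, which motivated [1], is not treated here.

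## References

[1] N. Orantin, *Modèles à 1 et 2 matrices et fonction génératrice de cylindres à bords bicolores*, hep-th/0411054.

[2] B. Eynard, *Large N expansion of the 2-matrix model*, JHEP 01 (2003) 051, hep-th/0210047.

[3] B. Eynard, N. Orantin, *Mixed correlation functions in the 2-matrix model, and the Bethe ansatz*, hep-th/0504029.

[4] B. Eynard, A. Prats Ferrer, *2-matrix versus complex matrix model, integrals over the unitary group as triangular integrals*, hep-th/0502041, Sections 4 and 5.

[5] L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, math-ph/0603003.

[6] M. Bergère, B. Eynard, *Mixed correlation function and spectral curve for the 2-matrix model*, math-ph/0605010.

[7] B. Eynard, N. Orantin, *Topological expansion of mixed correlations in the hermitian 2 matrix model and x–y symmetry of the $F_g$ invariants*, arXiv:0705.0958.

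[8] B. Eynard, N. Orantin, *Topological expansion and boundary conditions*, arXiv:0710.0223.

[9] B. Eynard, *Counting Surfaces*, Birkhäuser, 2016, Chapter 8.

[10] M. Albenque, J. Bouttier, *The slice decomposition of planar hypermaps*, Forum Math. Sigma 14 (2026), e68.

[11] J. Bouttier, B. Eynard, T. Lejeune, *Enumeration of plane hypermaps with a mixed boundary I*, arXiv:2608.19947.

[12] D. Chebasov, *Generating functions of hypermaps and m-constellations with two alternating boundaries*, arXiv:2610.22493.

[13] E. Mukhin, V. Tarasov, A. Varchenko, *Gaudin Hamiltonians generate the Bethe algebra of a tensor power of vector representation of $\mathfrak{gl}_N$*, arXiv:0904.2131; *Bethe algebra of Gaudin model, Calogero–Moser space and Cherednik algebra*, arXiv:0906.5185.

[14] G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998) 1–41.

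[15] N. Crawford, R. Rosenthal, *Eigenvector correlations in the complex Ginibre ensemble*, arXiv:1805.08993.

[16] A. Borodin, I. Corwin, *Macdonald processes*, Probab. Theory Related Fields 158 (2014) 225–400.

[17] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Explicit closed algebraic formulas for Orlov–Scherbin n-point functions*, arXiv:2008.13123; with A. Alexandrov, *A universal formula for the x–y swap in topological recursion*, arXiv:2212.00320.

[18] Yu. Berest, O. Chalykh, *$A_\infty$-modules and Calogero–Moser spaces*, J. reine angew. Math. 607 (2007) 69–112.
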